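\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{The edited $4\Theta$-embedding by way of logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}. Primary: 14K25, 14H42}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\abel}{abel}
\DeclareMathOperator{\grad}{grad}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Proposition}[subsubsection]{Proposition}
\begin{document}
\maketitle

\begin{abstract}
Anderson proved that the Lefschetz embedding of a Jacobian by the $4^g$
half-characteristic theta functions remains an embedding when the functions
vanishing at the origin to order two or more are discarded. We give a short
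proof using nothing beyond the theta series. Differentiating Riemann's
quartic identity once shows that the remaining functions determine all
differences of translates of $d\log\theta$, and these differences separate
points and tangent vectors. No curve enters the argument, so the theorem
holds for every principally polarized complex abelian variety.
\end{abstract}

\section{Introduction}

This note concerns the main theorem of Anderson's paper \cite{Edited},
which we recall first. Let $\tau$ be a symmetric $g$ by $g$ complex matrix
with positive definite imaginary part, and put
$$\Lambda:=\ZZ^g+\tau\ZZ^g,\qquad A:=\CC^g/\Lambda.$$
Every principally polarized complex abelian variety has this form. Write
$x\cdot y:=x^Ty$. Let $M$ be the set of pairs $\mu=(\mu',\mu'')$ of vectors
in $\{0,1/2\}^g$, and for $\mu\in M$ put
$$\theta_\mu(z):=\sum_{\ell\in\ZZ^g+\mu'}
\exp\left(\pi i\,\ell\cdot\tau\ell+2\pi i\,\ell\cdot(z+\mu'')\right),
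\qquad \theta:=\theta_0.$$
Let $M_{\leq1}$ consist of those $\mu$ for which $\theta_\mu$ vanishes at
the origin to order at most $1$. Anderson calls
$$\{\theta_\mu(2t)\}_{\mu\in M_{\leq1}}$$
the {\em edited} $4\Theta$ linear system. His theorem
\cite[Thm.\ 3.1.3]{Edited} says that this system embeds $A$ in projective
space whenever $\tau$ is the period matrix of a compact Riemann surface.
He also shows that the resulting model of the Jacobian is the one produced
by his algebraic construction \cite{Abeliants}.

Anderson's proof, the only earlier one known to us, takes place on powers
of the curve. Besides Riemann's quartic identity it uses the prime form, a
determinantal identity, the Riemann vanishing theorem, and a deformation
argument for bases of linear systems on the curve. Yet the statement
involves only $\tau$. So we ask:
\begin{quote}
Can the embedding theorem be read off directly from the theta series?
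\end{quote}
It can, and for every $\tau$ (Theorem~\ref{Theorem:Main} below). In the
quartic identity for
$$\theta(t+a+\eps)\,\theta(t-a)\,\theta(t+b-\eps)\,\theta(t-b),$$
the coefficient of $\theta_\mu(2t)$ contains the factor $\theta_\mu(\eps)$.
To first order in $\eps$ the discarded characteristics therefore contribute
nothing. It follows that the components of
$$\grad\log\theta(t+a)-\grad\log\theta(t+b)$$
are ratios of linear combinations of the edited functions. As $a$ and $b$
vary, these ratios separate points and tangent vectors.

The ingredients have precedents. The idea of specializing the quartic
identity so that the unwanted characteristics drop out is Anderson's, as is
the particular product of four thetas. He takes $\eps$ to be a difference
of two points of the curve, and our one new step is to take $\eps$
infinitesimal instead. The case $\eps=0$ is well known; compare Kempf's
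theorem on products of second order theta functions, recalled in
\cite[Thm.\ 2.1]{PareschiSalvatiManni}. Differentiating an addition formula
to bring in the gradients of odd theta functions is also a familiar device;
see \cite[\S4]{GrushevskySalvatiManni}. Our Lemma~\ref{Lemma:Rigidity} is
the closing step of the usual proof of the Lefschetz theorem, as in
\cite[\S3]{MumfordAV}.

In \S\ref{section:Tools} we prove the two classical facts that we need. In
\S\S\ref{subsection:System}--\ref{subsection:Separation} we prove the
theorem, with no appeal to outside results. The last subsection,
\S\ref{subsection:Abeliant}, is a supplement on which the theorem does not
depend. There we recover Anderson's identification of his algebraic model
with the edited one.

\section{Two classical tools}\label{section:Tools}

\subsection{The logarithmic gradient}

\subsubsection{Transformation laws}
Each $\theta_\mu$ is entire, and it is not identically zero because its
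Fourier coefficients are nonzero. Shifting the index of summation gives
\begin{equation}\label{eq:Law}
\theta_\mu(z+p+\tau q)=
e^{2\pi i(\mu'\cdot p-\mu''\cdot q)}\,
e^{-\pi i\,q\cdot\tau q-2\pi i\,q\cdot z}\,\theta_\mu(z)
\end{equation}
for $p,q\in\ZZ^g$. Hence the vector of meromorphic functions
$$\zeta:=\frac{\grad\theta}{\theta}$$
satisfies
\begin{equation}\label{eq:ZetaLaw}
\zeta(z+p+\tau q)=\zeta(z)-2\pi i\,q.
\end{equation}
We write $\partial_\xi$ for the derivative in the direction $\xi\in\CC^g$.
An identity between meromorphic functions on $\CC^g$ holds everywhere once
it holds on a nonempty open set; we use this without comment.

\begin{Lemma}\label{Lemma:Rigidity}
Let $c,\xi\in\CC^g$.
\begin{enumerate}
\item If $\zeta(z+c)-\zeta(z)$ is constant, then $c\in\Lambda$.
\item If $\partial_\xi\zeta$ is constant, then $\xi=0$.
\end{enumerate}
\end{Lemma}
\proof
1. Write the constant vector as $2\pi i\,k$. Integrating, we get
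$\theta(z+c)/\theta(z)=Ce^{2\pi i\,k\cdot z}$ with $C\neq0$. By
\eqref{eq:Law}, translation of $z$ by $p+\tau q$ multiplies the left side
by $e^{-2\pi i\,q\cdot c}$. Therefore
$$p\cdot k+q\cdot(\tau k+c)\in\ZZ\qquad\mbox{for all }p,q\in\ZZ^g.$$
Thus $k$ and $\tau k+c$ lie in $\ZZ^g$, and so $c\in\Lambda$.

2. Since $\partial_\xi\zeta=\grad(\xi\cdot\zeta)$, we have
$\xi\cdot\zeta(z)=k\cdot z+C$ for some $k\in\CC^g$ and $C\in\CC$. By
\eqref{eq:ZetaLaw},
$$-2\pi i\,\xi\cdot q=k\cdot(p+\tau q)\qquad\mbox{for all }p,q\in\ZZ^g.$$
Taking $q=0$ gives $k=0$, and then $\xi=0$.
\qed

\subsection{The quartic identity}

\subsubsection{Notation}
We let the matrix
$$T:=\frac12\left[\begin{array}{rrrr}
1&1&1&1\\ 1&1&-1&-1\\ 1&-1&1&-1\\ 1&-1&-1&1
\end{array}\right]$$
act on quadruples of vectors in $\CC^g$. It is symmetric and $T^2=1$.

\begin{Lemma}[Riemann]\label{Lemma:Quartic}
For every quadruple $w=(w_1,w_2,w_3,w_4)$ of vectors in $\CC^g$ we have
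$$\sum_{\mu\in M}\prod_{j=1}^4\theta_\mu\left((Tw)_j\right)
=2^g\prod_{j=1}^4\theta(w_j).$$
(We include the standard proof, cf.\ \cite[Chap.\ II, \S6]{MumfordTataI}.)
\end{Lemma}
\proof
Multiply out the absolutely convergent series on the left. The terms are
indexed by $\mu''$ and by the quadruples $\ell$ of vectors in
$\frac12\ZZ^g$ that are congruent to one another modulo $\ZZ^g$. The sum of
$\exp(2\pi i\,\mu''\cdot\sum\ell_j)$ over $\mu''$ is $2^g$ if
$\sum\ell_j\in2\ZZ^g$ and is $0$ otherwise.

The surviving quadruples $\ell$ are exactly those for which $k:=T\ell$ is
integral. Indeed, if $\ell$ survives, then $k_1=\frac12\sum\ell_j$ is
integral, and so is each $k_1-k_j$ for $j>1$, being a sum of two entries of
$\ell$. Conversely, if $k$ is integral, then $\ell=Tk$ is half-integral,
$\sum\ell_j=2k_1$, and each $\ell_1-\ell_j$ for $j>1$ is a sum of two
entries of $k$.

Since $T$ is symmetric and orthogonal,
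$$\sum_j\ell_j\cdot\tau\ell_j=\sum_jk_j\cdot\tau k_j,\qquad
\sum_j\ell_j\cdot(Tw)_j=\sum_jk_j\cdot w_j.$$
Summing over all integral $k$ gives the right side.
\qed

\section{The edited $4\Theta$-embedding}

\subsection{The linear system}\label{subsection:System}

\subsubsection{The setting}
The matrix $\tau$ is still arbitrary. Let $V$ be the span of the functions
$\theta_\mu(2t)$ with $\mu\in M_{\leq1}$. By \eqref{eq:Law}, translation of
$t$ by an element of $\Lambda$ multiplies all these functions by the same
nonzero factor. So, away from their common zeros, they define a holomorphic
map from $A$ to a projective space,
$$\phi(t):=\left[\theta_\mu(2t)\right]_{\mu\in M_{\leq1}}\in\PP^N.$$

\begin{Theorem}\label{Theorem:Main}
The map $\phi$ is defined at every point of $A$ and is an embedding.
\end{Theorem}

\subsection{The quartic identity to first order}

\subsubsection{A specialization}
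For $a,b\in\CC^g$ put
$$F_{a,b}(t,\eps):=
\theta(t+a+\eps)\,\theta(t-a)\,\theta(t+b-\eps)\,\theta(t-b).$$
The matrix $T$ carries the four arguments to
$(2t,\;\eps,\;a+b,\;a-b+\eps)$. Hence by Lemma~\ref{Lemma:Quartic},
\begin{equation}\label{eq:Key}
F_{a,b}(t,\eps)=2^{-g}\sum_{\mu\in M}
\theta_\mu(2t)\,\theta_\mu(\eps)\,\theta_\mu(a+b)\,\theta_\mu(a-b+\eps).
\end{equation}

\begin{Proposition}\label{Proposition:Key}
For all $a,b\in\CC^g$, the function $F_{a,b}(t,0)$ and the $g$ components of
$$F_{a,b}(t,0)\left(\zeta(t+a)-\zeta(t+b)\right)$$
belong to $V$.
\end{Proposition}
\proof
These are the value and the gradient of $\eps\mapsto F_{a,b}(t,\eps)$ at
$\eps=0$. A term of \eqref{eq:Key} with $\mu\notin M_{\leq1}$ contributes to
neither, because its factor $\theta_\mu(\eps)$ vanishes at $\eps=0$ to
order at least $2$.
\qed

\subsection{Proof of Theorem~\ref{Theorem:Main}}\label{subsection:Separation}

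\subsubsection{Absence of basepoints}
For $t\in\CC^g$ the set
$$U_t:=\{a\in\CC^g\mid\theta(t+a)\,\theta(t-a)\neq0\}$$
is open and dense. For $a,b\in U_t$ the element $F_{a,b}(\cdot,0)$ of $V$
does not vanish at $t$. Thus $\phi$ is defined at $t$. Moreover, by
Proposition~\ref{Proposition:Key}, each component of
$$R_{a,b}(z):=\zeta(z+a)-\zeta(z+b)$$
is a ratio of two linear forms in the homogeneous coordinates of $\phi(z)$,
with denominator $F_{a,b}(z,0)$ not vanishing at $z=t$.

\subsubsection{Separation of points}
Suppose that $\phi(s)=\phi(t)$. Then $R_{a,b}(s)=R_{a,b}(t)$ for all
$a,b\in U_s\cap U_t$, that is,
$$\zeta(s+a)-\zeta(t+a)=\zeta(s+b)-\zeta(t+b).$$
So $\zeta(z+s-t)-\zeta(z)$ is constant, and $s-t\in\Lambda$ by
Lemma~\ref{Lemma:Rigidity}(1).

\subsubsection{Separation of tangent vectors}
Suppose that $d\phi_t(\xi)=0$. By the chain rule
$\partial_\xi R_{a,b}(t)=0$ for all $a,b\in U_t$, that is,
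$$(\partial_\xi\zeta)(t+a)=(\partial_\xi\zeta)(t+b).$$
So $\partial_\xi\zeta$ is constant, and $\xi=0$ by
Lemma~\ref{Lemma:Rigidity}(2).

Thus $\phi$ is an injective holomorphic immersion of the compact manifold
$A$, and hence an embedding.
\qed

\subsection{Supplement: the algebraic model of a Jacobian}
\label{subsection:Abeliant}

The following is Anderson's calculation \cite[\S\S3.2, 3.4]{Edited}, with
the prime form replaced by a comparison of divisors.

\subsubsection{The setting}
Now let $\tau$ be the period matrix of a compact Riemann surface $X$ of
genus $g>0$. Fix a point $\infty\in X$, and let $x:\tilde X\to\CC^g$ be the
Abel map on the universal cover, based at a lifting of $\infty$. Let
$\TT_z$ be the line bundle of degree zero corresponding to $z\in\CC^g$, so
that $\TT_{x(\tilde P)}\cong\OO_X(P-\infty)$.

We quote Riemann's theorem \cite[Thm.\ 1.1]{Fay}. There is a square root
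$\kappa$ of the canonical bundle with the following properties.
\begin{itemize}
\item[(R1)] The order of vanishing of $\theta$ at $z$ is
$h^0(\kappa\otimes\TT_z)$.
\item[(R2)] If $\theta(z)\neq0$, then $\kappa\otimes\TT_z(\infty)$ has a
unique effective divisor, and this is the divisor on $X$ defined by the
function $\theta(z-x)$.
\end{itemize}
Up to a nowhere vanishing factor $\theta_\mu(z)$ equals
$\theta(z+\tau\mu'+\mu'')$. So (R1) holds for $\theta_\mu$ with $\kappa$
replaced by another square root $\kappa_\mu$ of the canonical bundle.

\subsubsection{The abeliant}
Fix $n\geq g+2$ and a line bundle $\EE$ of degree $n+g-1$. Write
$\EE=\kappa\otimes\TT_e(n\infty)$. Let $v$ and $u$ be row vectors forming
bases of the $n$-dimensional spaces $H^0(\TT_t\otimes\EE)$ and
$H^0(\TT_t^{-1}\otimes\EE)$, respectively. For
$(P_0,\dots,P_{n+1})\in X^{n+2}$, let $v_{[i,j]}$ be the determinant with
rows $v(P_r)$, $r\neq i,j$, and define $u_{[i,j]}$ likewise. The map of
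\cite{Abeliants} sends $\TT_t$ to the line spanned by the matrix
$$\abel(\TT_t)_{ij}:=v_{[0,i]}\,u_{[i,n+1]}\,v_{[j,n+1]}\,u_{[0,j]}
\qquad(1\leq i,j\leq n).$$
Each entry is a section of a line bundle on $X^{n+2}$ independent of $t$.
These matrices therefore lie in a fixed vector space $\mathcal M$.

\begin{Proposition}
There is an injective linear map $L:\CC^{M_{\leq1}}\to\mathcal M$ such
that, for every $t$, the matrix $\abel(\TT_t)$ is a nonzero multiple of
$L\left((\theta_\mu(2t))_{\mu\in M_{\leq1}}\right)$.
\end{Proposition}
\proof
Put $f_t:=\abel(\TT_t)_{12}$. Substituting $P_2$ for $P_1$ turns $f_t$ into
the $(1,1)$ entry. Permuting $P_1,\dots,P_n$ then yields all other entries,
up to signs independent of $t$. So the whole matrix is obtained from $f_t$
by a fixed injective linear map, and it suffices to treat $f_t$. We write
$x_r:=x(\tilde P_r)$.

{\em Step 1.} On $X^n$, the divisor of $\det(v(P_r))_{r=1}^n$ is the sum of
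the diagonals $\{P_r=P_s\}$, $r<s$, and the divisor defined by
$\theta(t+e-x_1-\dots-x_n)$, cf.\ \cite[Prop.\ 2.16]{Fay}. To see this, fix
general $P_2,\dots,P_n$. As $n-1\geq g$, the point $z=t+e-x_2-\dots-x_n$
satisfies $\theta(z)\neq0$. By (R2) the bundle
$$\TT_t\otimes\EE(-P_2-\dots-P_n)\cong\kappa\otimes\TT_z(\infty)$$
has a unique effective divisor $D$, the divisor of $\theta(z-x_1)$. Hence
the rows $v(P_2),\dots,v(P_n)$ are independent, and as a section in $P_1$
the determinant has divisor $P_2+\dots+P_n+D$. Thus the two divisors in
question agree on a general curve in the first coordinate direction, and by
symmetry in every coordinate direction. Every prime divisor of $X^n$ meets
the general curve in some coordinate direction, so the two are equal. The
same statement holds for $u$, with $-t$ in place of $t$.

{\em Step 2.} On $\tilde X^{n+2}$ put
$$w:=e-\sum_{r=0}^{n+1}x_r,\qquad
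a:=w+x_1+x_{n+1},\qquad b:=w+x_0+x_2,$$
and let $Z_t:=F_{a,b}(t,\,x_0-x_{n+1})$. By Step 1 and the evenness of
$\theta$, the divisor of $f_t$ is the divisor defined by $Z_t$ plus a fixed
sum of diagonals. A deck transformation shifts the four arguments of
$\theta$ in $Z_t$ by periods with sum zero. So by \eqref{eq:Law} it
multiplies $Z_t$ by a factor independent of $t$. Hence $Z_t/Z_0$ is a
meromorphic function on $X^{n+2}$ with the same divisor as $f_t/f_0$. By
\eqref{eq:Key} we obtain, for some constant $c(t)\neq0$,
\begin{equation}\label{eq:Abeliant}
f_t=c(t)\,\frac{f_0}{Z_0}\sum_{\mu\in M}\theta_\mu(2t)\,h_\mu,
\end{equation}
where
$$h_\mu:=\theta_\mu(x_0-x_{n+1})\,\theta_\mu(a+b)\,\theta_\mu(x_1-x_2).$$

{\em Step 3.} By (R1), the function $\theta_\mu(x_1-x_2)$ vanishes
identically if and only if $h^0(\kappa_\mu(P-Q))>0$ for all $P,Q\in X$,
that is, $h^0(\kappa_\mu(P))\geq2$ for all $P$. By Riemann--Roch this says
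that $h^0(\kappa_\mu(-P))\geq1$ for all $P$, that is,
$h^0(\kappa_\mu)\geq2$. By (R1) again, this means $\mu\notin M_{\leq1}$.
So only the $\mu\in M_{\leq1}$ contribute to \eqref{eq:Abeliant}.

Fix $x_0,x_1,x_2,x_{n+1}$ so that the first and last factors of $h_\mu$ are
nonzero for all $\mu\in M_{\leq1}$. As the other $n-2\geq g$ points vary,
$a+b$ covers an open subset of $\CC^g$. The $\theta_\mu$ are linearly
independent, since distinct characters of $\Lambda$ occur in
\eqref{eq:Law}. Hence the $h_\mu$ with $\mu\in M_{\leq1}$ are linearly
independent.

Finally, the vectors $(\theta_\mu(2t))_{\mu\in M_{\leq1}}$ span
$\CC^{M_{\leq1}}$, so by \eqref{eq:Abeliant} each $(f_0/Z_0)h_\mu$ lies in
the span of the $f_t$. The linear map
$y\mapsto(f_0/Z_0)\sum y_\mu h_\mu$ from $\CC^{M_{\leq1}}$ to that span is
injective, and it gives the required $L$.
\qed

\end{document}
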